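# Lauricella bi-flat F-manifolds of arbitrary Jordan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzoni and Perletti constructed bi-flat F-structures with $d_\nabla(L-aI)=0$ when $L=E\circ$ has one Jordan block per eigenvalue and $a$ is a weighted sum of the eigenvalues. We remove both restrictions. We determine exactly which Jordan forms of $L$ and which differentials $da$ occur at a generic point. Every Jordan type occurs, but when the largest block of an eigenvalue is repeated, the weight of that eigenvalue must equal the size of the block. The proof uses a splitting and gluing theorem for arbitrary F-manifolds. In the regular case we give a closed formula for the connection, and we prove the conjectures of Lorenzoni, Perletti and van Gemst on bi-flatness and on invariant metrics.

## 1. Introduction

### Setting

All objects are holomorphic and all manifolds are connected. Let $(M,\circ,e,E)$ be an $n$-dimensional F-manifold with Euler field, so that $\mathcal L_E\circ=\circ$. We write $XY=X\circ Y$, $C_X=X\circ$ and $L=C_E$. Recall that $[e,E]=e$ and $\mathcal L_eL=I$.

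A connection $\nabla$ is *compatible* if it is torsion-free and $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$, that is, $d_\nabla C=0$. A *flat F-structure* is a flat compatible connection with $\nabla e=0$. It is *bi-flat* if moreover $\nabla\nabla E=0$. In that case, where $L$ is invertible,
$$X*Y=L^{-1}(XY),\qquad \nabla^*_XY=\nabla_XY-\nabla_{X*Y}E$$
define a second flat F-structure with unit $E$. It is the only one for $*$ with $(d_\nabla-d_{\nabla^*})C_X=0$ for all $X$ (see [KMS] and [AL2, Lemma 2.3, Proposition 2.4]).

We study flat F-structures that satisfy, for some function $a$,
$$d_\nabla(L-aI)=0. \tag{1}$$
Put $d_La=da\circ L$. When $dd_La=0$, the system $u_t=(L-aI)u_x$ is the first flow of the Lorenzoni–Magri hierarchy [LM].

The F-manifold is *regular* if $L$ has one Jordan block per eigenvalue, or equivalently if $e$ is a cyclic vector for $L$. By David and Hertling [DH], it is then locally isomorphic to an open subset of
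$$A^{\rm reg}=\{u\in A: u\text{ generates }A\},\qquad A=\bigoplus_{\alpha=1}^r\mathbb C[t]/(t^{m_\alpha}),$$
with the product of $A$ and with $E=u$. The canonical coordinates are given by $u_\alpha(t)=\sum_{j=1}^{m_\alpha}u^{j(\alpha)}t^{j-1}$. The eigenvalues of $L$ are $\lambda_\alpha=u^{1(\alpha)}$. The set $A^{\rm reg}$ is defined by $\lambda_\alpha\ne\lambda_\beta$ for $\alpha\neq\beta$, and $u^{2(\alpha)}\neq0$ whenever $m_\alpha\ge2$.

### Known results

* Lorenzoni [L] in the semisimple case, and Lorenzoni and Perletti [LP] in the regular case, proved that for $a=\sum\epsilon_\alpha\lambda_\alpha$ there is a unique bi-flat structure satisfying (1). Our $\epsilon_\alpha$ is $m_\alpha\epsilon_\alpha$ in [LP].

* Lorenzoni, Perletti and van Gemst [LPG1] treated all solutions of $dd_La=0$ on regular F-manifolds. They showed that (1) and $\nabla e=0$ determine a compatible connection, and that it is flat exactly when $a$ is linear in canonical coordinates.

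* In the arXiv version of [LPG1] (Introduction and Section 5) they conjecture the following for every regular Jordan form.
  * **(C1)** Every linear $a$ gives a bi-flat structure.
  * **(C2)** The structures with $a=\sum\epsilon_\alpha\lambda_\alpha$ come from Riemannian F-manifolds with Killing unit.

  They verify both for $n\le4$, and (C1) for a single block. Metrics for a class of Jordan-block systems are studied further in [LPG2].

* Arsie and Lorenzoni [AL1] constructed the connection for any system $u_t=X\circ u_x$ such that $e$ is cyclic for $C_X$. For $X=E-ae$ this hypothesis is again regularity.

### New results

**Definition.** A *Lauricella structure* is a pair $(\nabla,a)$, where $\nabla$ is a flat F-structure, (1) holds, and $\nabla da=0$. The function $a$ is taken modulo constants.

The first theorem shows that for $n\geq3$ these are exactly the bi-flat solutions of (1).

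**Theorem 1.** *On any F-manifold with Euler field, a Lauricella structure is bi-flat and satisfies $dd_La=0$. Conversely, let a flat F-structure satisfy (1). If $n\ge3$, then $\nabla da=0$. The same holds if $n=2$, $M$ is regular and $dd_La=0$.*

Call $p\in M$ *generic* if near $p$ the eigenvalues of $L$ are nowhere equal holomorphic functions, each with constant block sizes. Generic points form a dense open set.

Consider a quadruple $(V,L,e,\ell)$ consisting of a finite-dimensional vector space, an operator, a vector and a covector. For an eigenvalue $\lambda$, let $V_\lambda$ be the generalized eigenspace, $e_\lambda$ the component of $e$ in it, and $N=(L-\lambda)|_{V_\lambda}$. Let $m\ge m'$ be the sizes of the two largest blocks of $N$, with $m'=0$ if there is only one block.

**Theorem 2 (main theorem).** *The quadruple $(V,L,e,\ell)$ is isomorphic to $(T_pM,E\circ,e,da)$ at a generic point of some Lauricella structure if and only if, for every eigenvalue $\lambda$:*

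* *(a) $N^{m-1}e_\lambda\ne0$;*
* *(b) if $m'<m$, then $\ell$ vanishes on $\ker N^{m'}$;*
* *(c) if $m'=m$, then $\ell$ vanishes on $\ker N^{m-1}$ and $\ell(e_\lambda)=m$.*

*In particular, fix any Jordan type and any weights $\epsilon_\alpha$. A Lauricella structure of this type with $a=\sum\epsilon_\alpha\lambda_\alpha$ exists if and only if, whenever the largest block of $\lambda_\alpha$ is repeated, $\epsilon_\alpha$ equals its size.*

Thus each eigenvalue contributes exactly $m-m'$ free parameters to $\ell$. In the non-regular case the F-manifold is part of what is constructed. We do not claim that every F-manifold of a given Jordan type carries such a structure. Uniqueness also fails there; see the example in Section 6.

**Theorem 3 (splitting and gluing).** *Let $M_1,M_2$ be arbitrary F-manifolds with Euler fields. Suppose that $L_1$ and $L_2$ have disjoint spectra at every point of $M_1\times M_2$. Then the formulas*
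$$a=a_1+a_2,\qquad\nabla=\nabla^1\oplus\nabla^2+G,$$
*with $G$ given by (12) below, define a bijection from pairs of Lauricella structures $(\nabla^i,a_i)$ on the $M_i$ to Lauricella structures on $M_1\times M_2$.*

For the regular case, put $\ell=da$. For polynomials $f(z)$ and $h(x,y)=\sum h_{ij}x^iy^j$, and for $u\in A^{\rm reg}$, define
$$\Delta f=\frac{f(x)-f(y)}{x-y},\qquad \langle h\rangle=\sum h_{ij}\,\ell(u^j)\,u^i\in A ,$$
where $u^i$ is the $i$-th power in $A$. Every tangent vector at $u$ has the form $f(u)$. Let $\partial$ be the trivial connection on $A$.

**Theorem 4.** *For any function $a$ on a domain in $A^{\rm reg}$, the unique torsion-free connection satisfying (1) and $\nabla e=0$ is $\nabla^a=\partial+\Gamma$, where*
$$\Gamma\big(f_1(u),f_2(u)\big)=-\big\langle (x-y)\,\Delta f_1\,\Delta f_2\big\rangle. \tag{2}$$
*The pair $(\nabla^a,a)$ is a Lauricella structure if and only if $a$ is affine. In particular (C1) holds.*

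A metric $g$ is *invariant* if $g(XY,Z)=g(X,YZ)$. Put $\theta=g(e,\cdot)$. By [ABLR] (see also [LPG1, §2.4]), a flat F-structure comes from a Riemannian F-manifold with Killing unit exactly when some invariant metric satisfies
$$(\nabla_Xg)(Y,Z)=\tfrac12d\theta(XY,Z)+\tfrac12d\theta(XZ,Y). \tag{3}$$

**Theorem 5.** *Let $n\ge2$, and let $dd_La=0$ on a polydisc in $A^{\rm reg}$. Then $\nabla^a$ admits an invariant metric satisfying (3) if and only if $a=\sum\epsilon_\alpha\lambda_\alpha+{\rm const}$ with constant $\epsilon_\alpha$. So (C2) and its converse hold. The metrics are exactly*
$$g(X,Y)=\sum_\alpha[t^{m_\alpha-1}]\big(\Phi_\alpha\Theta_\alpha X_\alpha Y_\alpha\big),$$
*where, with $w_\alpha=(u_\alpha-\lambda_\alpha)/t$ and $u_\alpha'=du_\alpha/dt$,*
$$\Phi_\alpha=\Big(\frac{w_\alpha^{m_\alpha}}{u_\alpha'}\Big)^{-2\epsilon_\alpha/m_\alpha}\prod_{\beta\ne\alpha}(u_\alpha-\lambda_\beta)^{-2\epsilon_\beta},\qquad \Theta_\alpha=c_\alpha+\sum_{i=1}^{m_\alpha-1}t^iF_{\alpha i}(u_\alpha').$$
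*The $c_\alpha$ are nonzero constants and the $F_{\alpha i}$ are arbitrary functions of one variable. The first factor of $\Phi_\alpha$ is omitted if $m_\alpha=1$.*

Here all expressions are expanded in powers of $t$, and $[t^k]$ extracts a coefficient.

## 2. Basic identities and proof of Theorem 1

The following identity is standard in the theory of Saito structures [S]. We need it without assuming flatness.

**Lemma 6.** *Let $\nabla$ be compatible, with curvature $R$, and let $Q=\nabla E$. Then*
$$\nabla_XL=C_X+[Q,C_X],\qquad [R(X,Y),L]=[\nabla_XQ,C_Y]-[\nabla_YQ,C_X]. \tag{4}$$

*Proof.* Since $[E,X]=\nabla_EX-QX$, the Euler condition reads
$$XY=(\nabla_E\circ)(X,Y)-Q(XY)+(QX)Y+X(QY).$$
By compatibility, $(\nabla_XL)Y=(\nabla_E\circ)(X,Y)+(QX)Y$. This gives the first identity. Applying $d_\nabla$ to it gives the second. ∎

Assume also that $\nabla e=0$, so that $Qe=[e,E]=e$. Put
$$\ell=da,\qquad \epsilon=\ell(e),\qquad H=\nabla\ell .$$
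The tensor $H$ is symmetric. By (4), equation (1) reads $(QX)Y-X(QY)=\ell(X)Y-\ell(Y)X$. Setting $Y=e$ gives
$$QX=(1-\epsilon)X+\ell(X)e, \tag{5}$$
and conversely (5) implies (1). Under (5), identity (4) becomes
$$(\nabla_XL)Y=XY+\ell(XY)e-\ell(Y)X. \tag{6}$$
Hence $\ell((\nabla_XL)Y)$ is symmetric in $X,Y$, and so
$$dd_La\,(X,Y)=H(X,LY)-H(LX,Y). \tag{7}$$

We also use the following observation (compare [AL1, §3.1]).

$(\star)$ *On a regular F-manifold, a symmetric bilinear map $D$ with $D(e,\cdot)=0$ and $D(X,LY)=D(LX,Y)$ is zero.*

Indeed $D(X,L^ke)=D(L^kX,e)=0$, and the vectors $L^ke$ span the tangent space.

Call $(\nabla,a)$ *pre-Lauricella* if $\nabla$ is compatible, $\nabla e=0$, $\nabla\ell=0$ and (5) holds. A Lauricella structure is then a flat pre-Lauricella pair.

**Lemma 7.** *A pre-Lauricella pair has $\nabla Q=0$ and $[R(X,Y),L]=0$. If $M$ is regular, it is flat.*

*Proof.* Since $e$ and $\ell$ are parallel, (5) gives $\nabla Q=0$. Then (4) gives $[R(X,Y),L]=0$. Therefore $R(X,Y)L^ke=L^kR(X,Y)e=0$ for all $k$. ∎

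**Proof of Theorem 1.** The first assertion follows from Lemma 7 and (7).

Now let $\nabla$ be a flat F-structure satisfying (1), with $n\ge2$. By flatness,
$$(\nabla_XQ)Y=-X(\epsilon)Y+H(X,Y)e$$
is symmetric in $X,Y$. Hence $d\epsilon=0$, that is, $H(e,\cdot)=0$. If $M$ is regular and $dd_La=0$, then $H=0$ by (7) and $(\star)$.

In general, apply the second identity of (4) to a vector $Z$:
$$H(X,YZ)e-H(X,Z)Y-H(Y,XZ)e+H(Y,Z)X=0 .$$
If $n\ge3$ and $X\notin\mathbb Ce$, choose $Y$ so that $e,X,Y$ are independent. The coefficient of $Y$ gives $H(X,Z)=0$. Thus $H=0$. ∎

## 3. The regular case: proof of Theorem 4

The difference of two solutions satisfies the hypotheses of $(\star)$, so there is at most one solution.

Let $P$ be the minimal polynomial of $u$, which has degree $n$. The map $\langle\cdot\rangle$ kills the ideal $(P(x),P(y))$, and $\langle f(x)h\rangle=f(u)\langle h\rangle$. If $P$ divides $f$, then $(x-y)\Delta f=f(x)-f(y)$ lies in this ideal. So (2) is a well-defined symmetric tensor. It is holomorphic, because the powers $e,u,\dots,u^{n-1}$ form a holomorphic frame.

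We have
$$\Delta(f_1f_2)=f_1(x)\Delta f_2+f_2(x)\Delta f_1-(x-y)\Delta f_1\Delta f_2. \tag{8}$$
Put $\nabla=\partial+\Gamma$ and $X_i=f_i(u)$. The product is $\partial$-parallel, so (8) gives
$$\begin{aligned}(\nabla_{X_1}\circ)(X_2,X_3)&=\Gamma(X_1,X_2X_3)-X_2\Gamma(X_1,X_3)-X_3\Gamma(X_1,X_2)\\&=\big\langle(x-y)^2\Delta f_1\Delta f_2\Delta f_3\big\rangle .\end{aligned}$$
This is symmetric, so $\nabla$ is compatible.

Since $\Delta1=0$, we have $\nabla e=0$. Since $\Delta z=1$, for $X=f(u)$ we have
$$\Gamma(X,u)=-\langle f(x)-f(y)\rangle=\ell(X)e-\epsilon X. \tag{9}$$
This is (5), so (1) holds.

Finally, $\ell\langle h\rangle=0$ whenever $h(x,y)=-h(y,x)$. Thus $\ell\circ\Gamma=0$, and $H=\nabla\ell$ is the ordinary Hessian of $a$. So $\nabla\ell=0$ if and only if $a$ is affine. In that case the pair is pre-Lauricella. It is flat by Lemma 7 and bi-flat by Theorem 1. ∎

The special case $a=\sum\epsilon_\alpha\lambda_\alpha$ is the main theorem of [LP].

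## 4. Metrics: proof of Theorem 5

**Step 1: reformulation.** The pairing $\sum_\alpha[t^{m_\alpha-1}](X_\alpha Y_\alpha)$ on $A$ is nondegenerate. So the invariant metrics are exactly
$$g(X,Y)=\theta(XY),\qquad\theta(X)=\sum_\alpha[t^{m_\alpha-1}](\Psi_\alpha X_\alpha),$$
where $\Psi$ is a function whose values are units of $A$. Put $K(X)=\Psi^{-1}\partial_X\Psi$. Then
$$\begin{aligned}(\nabla_Xg)(Y,Z)&=\theta\big(K(X)YZ-\Gamma(X,Y)Z-\Gamma(X,Z)Y\big),\\ d\theta(X,Y)&=\theta\big(K(X)Y-K(Y)X\big).\end{aligned}$$
Hence (3) is equivalent to $g(D(X,Y),Z)+g(D(X,Z),Y)=0$, where
$$D(X,Y)=K(X)Y+XK(Y)-K(XY)-2\Gamma(X,Y).$$
A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. So (3) is equivalent to
$$2\Gamma(X,Y)=K(X)Y+XK(Y)-K(XY). \tag{10}$$

By (2) and (8), equation (10) says that $f\mapsto K(f(u))+2\langle\Delta f\rangle$ is a derivation from $\mathbb C[z]$ to $A$, where $z$ acts as $u$. Thus (10) holds at $u$ if and only if there is $\xi\in A$ with
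$$K(f(u))=-2\langle\Delta f\rangle+f'(u)\,\xi\qquad\text{for all } f. \tag{11}$$

**Step 2: necessity.** Setting $X=Y=e$ in (10) gives $K(e)=0$. So $\partial_e\Psi=0$, and (10) gives $\partial_e\Gamma=0$. Differentiating (9) along $e$, with $X$ constant, yields $H(e,X)e=H(e,e)X$. Since $n\ge2$, we get $H(e,\cdot)=0$. By (7) and $(\star)$ we have $H=0$, so $a$ is affine.

Let $h(u)$ be a nilpotent element of $A$. Then $h$ vanishes at every root of $P$, so $P$ divides $(Ph)'$. Take $f=Ph$ in (11). Since $\Delta(Ph)=P(x)\Delta h+h(y)\Delta P$, we obtain
$$\langle h(y)\Delta P\rangle=0 .$$
The polynomial $\Delta P$ is monic of degree $n-1$ in $x$. So in the basis $e,u,\dots,u^{n-1}$, the coefficient of $u^{n-1}$ on the left is $\ell(h(u))$. Hence $\ell$ kills all nilpotent elements, which means $\ell=\sum\epsilon_\alpha d\lambda_\alpha$.

**Step 3: sufficiency.** Let $\ell=\sum\epsilon_\beta d\lambda_\beta$. Then $\langle h\rangle=\sum_\beta\epsilon_\beta h(u,\lambda_\beta)$. We verify (11) for $\Psi=\Phi$.

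Fix $u$, the vector $X=f(u)$ and the index $\alpha$. Put $m=m_\alpha$ and compute modulo $t^m$. For $\beta\neq\alpha$,
$$\partial_X\log(u_\alpha-\lambda_\beta)=\Delta f(u_\alpha,\lambda_\beta).$$
Suppose $m\ge2$. As polynomials in $t$, write $f(u_\alpha(t))=X_\alpha(t)+ct^m+O(t^{m+1})$ with $\deg X_\alpha<m$. Then
$$\partial_Xw_\alpha=w_\alpha\,\Delta f(u_\alpha,\lambda_\alpha)-ct^{m-1},\qquad \partial_Xu_\alpha'=f'(u_\alpha)u_\alpha'-mct^{m-1}.$$
Since $w_\alpha(0)=u_\alpha'(0)$, the terms containing $c$ cancel in the logarithmic derivative of $w_\alpha^m/u_\alpha'$:
$$\partial_X\log(w_\alpha^m/u_\alpha')=m\,\Delta f(u_\alpha,\lambda_\alpha)-f'(u_\alpha).$$
For $m=1$ the right side is zero, which matches the omitted factor. Therefore
$$K(X)_\alpha=-2\sum_\beta\epsilon_\beta\,\Delta f(u_\alpha,\lambda_\beta)+\frac{2\epsilon_\alpha}{m_\alpha}f'(u_\alpha).$$
This is (11) with $\xi_\alpha=2\epsilon_\alpha/m_\alpha$.

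**Step 4: all solutions.** Write $\Psi=\Phi\Theta$. By (10), $\Psi$ is a solution if and only if $\Theta^{-1}d\Theta$, or equivalently $d\Theta$, is a derivation of $A$ at each point. The derivations of $A$ are the maps $X\mapsto(X_\alpha'\eta_\alpha)_\alpha$ with each $\eta_\alpha$ divisible by $t$.

So the condition is that $\Theta_\alpha$ has a constant $t^0$-coefficient, depends only on $u^{2(\alpha)},\dots,u^{m_\alpha(\alpha)}$, and satisfies
$$\partial_{j(\alpha)}\Theta_\alpha=(j-1)t^{j-2}\partial_{2(\alpha)}\Theta_\alpha\qquad(j\ge2).$$
Constants solve this linear system, and so do the functions $t^iF(u_\alpha')$ with $i\ge1$.

Conversely, suppose a solution is divisible by $t^i$ with $i\geq1$. The equations with $j\ge3$ show that its $t^i$-coefficient is a function $F(u^{2(\alpha)})$. Subtracting $t^iF(u'_\alpha)$ leaves a solution divisible by $t^{i+1}$. Induction gives the stated form of $\Theta_\alpha$. It is a unit exactly when $c_\alpha\ne0$. ∎

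## 5. Splitting and gluing: proof of Theorem 3

The statement is in the spirit of the splitting and gluing lemmas of Bolsinov and Matveev for geodesically equivalent metrics [BM].

Write $TM=T_1\oplus T_2$, with projections $\pi_i$. In this section $X,X',Y$ denote sections of $T_1$, and $Z,Z'$ denote sections of $T_2$. Whenever they are differentiated, they are lifts of vector fields on the factors. The letters $U,V$ denote arbitrary vectors. An endomorphism is *off-diagonal* if it maps $T_1$ to $T_2$ and $T_2$ to $T_1$.

**Step 1: the tensor $G$.** Fix a function $a$ on $M_1\times M_2$. Put $\ell=da$, $\ell_i=\ell\circ\pi_i$ and $\epsilon_i=\ell(e_i)$. Since the spectra are disjoint, there is a unique off-diagonal $S$ with
$$[S,L]=J:=e_1\otimes\ell_2+e_2\otimes\ell_1 .$$
Define
$$G(U,V)=S(UV)-U\,SV-V\,SU+UV\,Se. \tag{12}$$
This tensor is symmetric, and $G(e,\cdot)=0$. The operator $G_U=G(U,\cdot)$ splits into an off-diagonal part and a multiplication operator:
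$$G_U=\Sigma_U+B_U,\qquad \Sigma_U=[S,C_U],\qquad B_U=C_{U\,Se-SU}.$$
We need three properties of $G$.

1. By the Jacobi identity, $[G_U,C_V]=[G_V,C_U]$. So adding or subtracting $G$ preserves compatibility.

2. We have $G(E,V)=JV-V\,Je=(J-\epsilon_2\pi_1-\epsilon_1\pi_2)V$.

3. We have $\ell\circ G=0$. To see this, put $\beta(U,V)=\ell(U\,SV+V\,SU)$. This form vanishes on each $T_i\times T_i$. Also
$$\beta(X,LZ)-\beta(LX,Z)=\ell(X\,JZ-Z\,JX)=0 .$$
Since the spectra are disjoint, $\beta=0$. Hence $\ell(G(U,V))=\beta(e,UV)-\beta(U,V)=0$.

Let $\nabla=\nabla^0+G$. By these properties, $(\nabla,a)$ is pre-Lauricella if and only if $\nabla^0$ is compatible and
$$\nabla^0e=0,\qquad\nabla^0\ell=0,\qquad\nabla^0E=\sum_{i=1}^2\big((1-\epsilon_i)\pi_i+e_i\otimes\ell_i\big). \tag{13}$$
We assume these equivalent conditions in Steps 2–4.

**Step 2: $\nabla^0$ preserves the splitting.** By (4) and (13), $\nabla^0_UL$ commutes with $\pi_1$. Differentiating $[L,\pi_1]=0$ gives $[L,\nabla^0_U\pi_1]=0$. Differentiating $\pi_1^2=\pi_1$ shows that $\nabla^0_U\pi_1$ is off-diagonal. Hence $\nabla^0\pi_1=0$.

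It follows that $e_i$ and $\ell_i$ are $\nabla^0$-parallel. For lifts, $\nabla^0_XZ=\nabla^0_ZX$ lies in $T_1\cap T_2$, so it vanishes. Thus $\ell_i$ is pulled back from $M_i$, and $a=a_1+a_2$.

**Step 3: derivatives of $S$.** Put $\rho_i(z)=(ze_i-E_i)^{-1}\in T_i$. For a scalar or vector-valued function $h(z)$, holomorphic near the spectrum of $L_2$, define
$$\mu_Z(h)=\frac1{2\pi i}\oint\ell(Z\rho_2(z))\,h(z)\,dz .$$
The contour consists of small circles around that spectrum. For scalar $h$ we have $\mu_Z(h)=\ell(Z\,h(E_2))$. Hence $\mu_Z(\gamma h)=\mu_{\gamma(E_2)Z}(h)$ for scalar $\gamma$ and any $h$.

With $\gamma_X(z)=\ell(X\rho_1(z))$, we have
$$SZ=\mu_Z(\rho_1),\qquad SX=-\gamma_X(E_2).$$
Indeed these formulas solve $[S,L]=J$, because $(z-L)\rho_1=e_1$ and $\gamma_{LX}=z\gamma_X-\ell(X)$. In particular $\mu_Z(\gamma_Y\rho_1)=-S(Z\,SY)$.

By (4) and (13), formula (6) holds for $\nabla^0$ on $T_1$, with $e_1$ in place of $e$. Differentiating $C_{\rho_1}=(z-L)^{-1}$ on $T_1$ gives
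$$(\nabla^0_XC_{\rho_1})Y=XY\rho_1^2+\gamma_{XY}\,\rho_1-\gamma_Y\,X\rho_1. \tag{14}$$
Applying $\mu_Z$, we obtain
$$(\nabla^0_XC_{SZ})Y=XY\mu_Z(\rho_1^2)-S\big(Z\,S(XY)\big)+X\,S(Z\,SY). \tag{15}$$

Now take the analogue of (14) on $T_2$, evaluate it on $e_2$, and apply $\ell$. This gives $Z(\ell(\rho_2))=\ell(Z\rho_2^2)=-\partial_z\ell(Z\rho_2)$. Integrating by parts,
$$\nabla^0_Z(Se_2)=-\mu_Z(\rho_1^2). \tag{16}$$

**Step 4: $\nabla$ and $\nabla^0$ have the same curvature.** Both curvatures $R$ and $R^0$ preserve $T_1$ and $T_2$, by Lemma 7 and Step 2. Taking the block-diagonal part of the formula for their difference gives
$$(R-R^0)(U,V)=(d_{\nabla^0}B)(U,V)+[\Sigma_U,\Sigma_V].$$
By symmetry between the factors, it suffices to evaluate this on $Y\in T_1$. On $T_1$ we have $B_X=C_XC_{Se_2}$ and $B_Z=-C_{SZ}$. We also have
$$\Sigma_XY=S(XY),\quad \Sigma_ZY=-Z\,SY,\quad\Sigma_XZ=-X\,SZ,\quad\Sigma_ZZ'=S(ZZ').$$

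*The pair $(X,X')$.* Use $d_{\nabla^0}C=0$, and (15) with $Z=e_2$:
$$\begin{aligned}(d_{\nabla^0}B)(X,X')Y&=X'(\nabla^0_XC_{Se_2})Y-X(\nabla^0_{X'}C_{Se_2})Y\\&=X\,S^2(X'Y)-X'\,S^2(XY)=-[\Sigma_X,\Sigma_{X'}]Y.\end{aligned}$$

*The pair $(Z,X)$.* By (15) and (16),
$$\begin{aligned}(d_{\nabla^0}B)(Z,X)Y&=XY\,\nabla^0_Z(Se_2)+(\nabla^0_XC_{SZ})Y\\&=-S\big(Z\,S(XY)\big)+X\,S(Z\,SY)=-[\Sigma_Z,\Sigma_X]Y.\end{aligned}$$

*The pair $(Z,Z')$.* By the first Bianchi identity, $R(Z,Z')Y=-R(Z',Y)Z-R(Y,Z)Z'$. This lies in $T_1\cap T_2$, so it vanishes. The same holds for $R^0$.

Hence $R=R^0$.

**Step 5: conclusion.** Given Lauricella structures on the factors, the connection $\nabla^0=\nabla^1\oplus\nabla^2$ is flat and compatible, and it satisfies (13). So $(\nabla^0+G,a_1+a_2)$ is a Lauricella structure.

Conversely, given a Lauricella structure $(\nabla,a)$ on the product, $\nabla^0=\nabla-G$ is flat. For lifts we then have $\nabla^0_Z\nabla^0_XY=R^0(Z,X)Y=0$. So $\nabla^0_XY$ is again a lift, and likewise on $T_2$. Thus $\nabla^0=\nabla^1\oplus\nabla^2$, and by (13) each $(\nabla^i,a_i)$ is a Lauricella structure. Since $G$ depends only on $a$, the two constructions are mutually inverse. ∎

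## 6. Arbitrary Jordan type: proof of Theorem 2

### Reduction to one eigenvalue

We use Hertling's decomposition theorem [H, Theorem 2.11]. It says that the germ $(M,p)$ is a product of germs of F-manifolds $M_k$ whose tangent algebras at $p$ are local, and that $E$ is a sum of Euler fields of the factors.

Let $p$ be generic. Each $L_k$ has a single eigenvalue at $p$, and hence a single eigenvalue near $p$. This eigenvalue is a function on $M_k$. Its derivative along $e_k$ is $1$, because $\mathcal L_{e_k}L_k=I$. So different factors have different eigenvalue functions, and by genericity these differ at $p$.

Thus the factors correspond to the generalized eigenspaces, and $d\lambda_\beta(e_{\lambda_\alpha})=\delta_{\alpha\beta}$. By repeated use of Theorem 3, both directions of Theorem 2 reduce to the case of a single eigenvalue.

So let $L$ have a single eigenvalue $\lambda$. Put $\chi=d\lambda$ and $N=L-\lambda I$. By (6),
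$$(\nabla_XN)Y=XY+\ell(XY)e-\ell(Y)X-\chi(X)Y.$$
For any integer $m\ge1$ we have $\nabla_X(N^me)=\sum_{j=0}^{m-1}N^{m-1-j}(\nabla_XN)N^je$. Since $N$ is a multiplication operator, this gives the key identity
$$\nabla_X(N^me)=q(N)X-m\chi(X)N^{m-1}e+\sum_{j=0}^{m-1}\ell(N^jX)\,N^{m-1-j}e, \tag{17}$$
where
$$q(s)=ms^{m-1}-\sum_{j=0}^{m-1}\ell(N^je)\,s^{m-1-j}.$$

### Necessity

Let $m$ be the size of the largest block. The nonzero operator $N^{m-1}$ is multiplication by $N^{m-1}e$. This proves (a).

Taking the trace in (4) gives $n\chi(X)=\operatorname{tr}C_X$. A vector $X\in\ker N^{m-1}$ at $p$ is a zero divisor in the local algebra $T_pM$, so it is nilpotent. Hence $\chi$ vanishes on $\ker N^{m-1}$.

By (a), the subspace $\mathbb C[N]e\subset T_pM$ is a Jordan block of maximal size. So it has an $N$-invariant complement $W$, and the minimal polynomial of $N|_W$ is $s^{m'}$.

Since $N^m=0$ near $p$, the left side of (17) vanishes. For $X\in W$, the first term on the right lies in $W$, and the other terms lie in $\mathbb C[N]e$. Taking the $W$-component and the coefficient of $N^{m-1}e$, we get
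$$q(N)|_W=0,\qquad \ell|_W=m\chi|_W .$$
The first equation says that $s^{m'}$ divides $q$.

* If $m'<m$, this means $\ell(N^je)=0$ for $j\ge m-m'$.
* If $m'=m$, it means $q=0$. So $\ell(e)=m$, and $\ell(N^je)=0$ for $j\ge1$.

Put $k=\min(m',m-1)$. In both cases $\ell$ vanishes on $\mathbb C[N]e\cap\ker N^k$. On $W\cap\ker N^k$ it equals $m\chi$, which is zero there. So $\ell$ vanishes on $\ker N^k$. This proves (b) and (c).

### Normal form of the data

Let $(V,L,e,\ell)$ have one eigenvalue $\lambda_0$ and satisfy (a)–(c). Let the block sizes be $m\ge m_2\ge\dots\ge m_b$, so that $m'=m_2$ if $b\geq2$.

We can choose an invariant complement $W$ of $\mathbb C[N]e$ inside $\ker\ell$. In case (b), any invariant complement lies in $\ker N^{m'}$, so it will do. In case (c), replace the generator $w$ of each block of size $m$ in $W$ by $w-\ell(w)e/m$.

Hence the quadruple is determined up to isomorphism by $\lambda_0$, the block sizes, and the numbers $c_j=\ell(N^je)$. It remains to realize these invariants.

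### Sufficiency when $m'<m$

Put $\delta=m-m'\geq1$. By (b), $c_j=0$ for $j\ge\delta$. Let
$$A_0=\mathbb C[t]/(t^\delta),\qquad A_1=\mathbb C[t]/(t^m),\qquad A_i=\mathbb C[t]/(t^{m_i+\delta})\quad(2\le i\le b).$$
Let $\varpi_i:A_i\to A_0$ be the quotient maps. Define linear forms by $\ell_0(t^j)=c_j$ and $\ell_i=\ell_0\circ\varpi_i$. Theorem 4 gives Lauricella structures $(\partial+\Gamma_i,\ell_i)$ on the $A_i^{\rm reg}$. Formula (2) shows that
$$\varpi_i\,\Gamma_i|_u(X,Y)=\Gamma_0|_{\varpi_iu}(\varpi_iX,\varpi_iY). \tag{18}$$

Consider the fibre product
$$\mathcal A=\{(X_1,\dots,X_b)\in A_1\times\dots\times A_b:\ \varpi_1X_1=\dots=\varpi_bX_b\}.$$
It is a unital subalgebra of $\prod A_i$. The forms $\ell_1,\dots,\ell_b$ all restrict to the same linear function $a$ on it.

Let $M$ be a small neighbourhood in $\mathcal A$ of $p=(\lambda_0+t,\dots,\lambda_0+t)$, with Euler field $E=u$. By (18), $M$ is totally geodesic for the product connection $\partial+\bigoplus_{i\ge1}\Gamma_i$. The induced connection is flat and compatible, and $e$ and $da$ are parallel. Equation (5) holds in each factor with the same $\epsilon=c_0$, so it holds on $M$. Thus $M$ carries a Lauricella structure.

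We now compute its Jordan type. For $u\in M$, let $\lambda$ be the common constant term of its components, and put $\nu=u-\lambda e$. Each component of $\nu$ is $t$ times a unit. Since $\dim A_i\le m$, we have $\nu^m=0$, and $\mathbb C[\nu]$ projects isomorphically onto $A_1$. Therefore
$$\mathcal A=\mathbb C[\nu]\oplus\bigoplus_{i\ge2}t^\delta A_i .$$
The summands are Jordan blocks of $N=C_\nu$ of sizes $m,m_2,\dots,m_b$. So $p$ is generic and has the required type. At $p$ we have $da(N^je)=c_j$, as required.

If $c_j=0$ for all $j\geq1$, this construction gives $a=c_0\lambda$ identically.

### Sufficiency when $m'=m$

Apply the previous construction to the block sizes $(m+1,m_2,\dots,m_b)$, with $\delta=1$ and $c_0=m$. We get a Lauricella structure of dimension $n+1$, where $n=\dim V$, with $\ell=m\chi$.

The vector field $v=N^me$ is nowhere zero. It satisfies $vX=\chi(X)v$, because $t^{m+1}=0$ in every $A_i$. Since $\chi\circ N=0$, the polynomial $q$ in (17) vanishes and the remaining terms cancel. Hence $\nabla v=0$. Moreover $\chi(v)=0$, so (5) gives $\nabla_vE=(1-m)v$.

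Choose flat coordinates $s^1,\dots,s^{n+1}$ with $v=\partial_{n+1}$, and let $c^k_{ij}$ be the structure functions. For $k\le n$ we have
$$c^k_{i,n+1}=0,\qquad \partial_{n+1}c^k_{ij}=\partial_jc^k_{i,n+1}=0,\qquad\partial_{n+1}E^k=0,\qquad \partial_{n+1}\lambda=0 .$$
So the product, $e$, $E$ and $a=m\lambda$ descend to the space with coordinates $s^1,\dots,s^n$.

On this quotient, $\partial_lc^k_{ij}$ is still symmetric in its lower indices. So the quotient is an F-manifold [H, Theorem 2.14], and its coordinate connection is a flat F-structure. The Euler condition, equation (5) and $\nabla da=0$ all descend. The quotient therefore carries a Lauricella structure.

Its operator $N$ is the one induced on $\mathcal A/\mathbb Cv$, which has blocks $(m,m_2,\dots,m_b)$ at every point. Since $a=m\lambda$, we have $c_0=m$ and $c_j=0$ for $j\geq1$, as (c) requires.

For the last assertion of Theorem 2, let $a=\sum\epsilon_\alpha\lambda_\alpha$. Then $da(e_{\lambda_\alpha})=\epsilon_\alpha$, so the stated condition is necessary by (c). It is sufficient because the two constructions give $a_\alpha=\epsilon_\alpha\lambda_\alpha$ on each factor, and Theorem 3 glues the factors. ∎

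**Example.** Take flat coordinates $s_0,\dots,s_3$ and any nonconstant function $F=F(s_2/s_1)$. Put
$$e=\partial_0,\qquad \partial_i\circ\partial_j=(\partial_i\partial_jF)\,\partial_3\quad(i,j\ge1),\qquad E=s_0\partial_0-\sum_{i\ge1}s_i\partial_i .$$
Equation (5) holds with $a=2s_0$, so this is a Lauricella structure. Where $dF\neq0$, the operator $L$ has the single eigenvalue $s_0$ and Jordan type $(2,2)$. By Theorem 2, no weight other than $2$ is possible for this type. The family depends on an arbitrary function, while isomorphisms are affine in flat coordinates. So the data at a point no longer determine the structure.
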